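# A Genealogy for Finite Kneading Sequences of Multimodal Maps, and Its Realization by Real Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

Ringland and Tresser showed that each finite kneading sequence of a {+−+}-bimodal map emanates from a unique seed. We prove this for maps of either orientation with any number $m\ge2$ of turning points. We then show that the genealogy holds in the space of real polynomials of degree $m+1$. The polynomials with a given finite kneading sequence form a connected, acyclic set whose closure contains the polynomials of its seed. For cubic maps this set is a single arc, running from the seed to the boundary of the parameter space.

# I. Introduction

Fix $m\ge 2$. Call a continuous map $f:[0,1]\to[0,1]$ *$m$-modal* if turning points $0<c_1<\dots<c_m<1$ cut the interval into laps $I_0,\dots,I_m$ on which $f$ is strictly monotone, in alternating directions. The direction on $I_0$ determines the *shape*. We use the coding of Milnor and Thurston [MT]:

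- the *address* of $x$ is $C_a$ if $x=c_a$, and otherwise is the lap containing $x$;
- the *itinerary* of $x$ lists the addresses of $x,f(x),f^2(x),\dots$, stopping at the first letter $C_a$, if there is one;
- the *kneading sequence* $K_a(f)$ is the itinerary of $v_a=f(c_a)$.

For $m=2$ and shape {+−+}, Ringland and Tresser [RT] listed the words that emanate from certain pairs, called seeds, and proved that every finite kneading sequence emanates from exactly one seed. They drew the resulting curves, the bones and ligaments, for stunted sawtooth maps. The corresponding picture for cubic maps, suggested by the local analysis of [RS], was left as a conjecture.

Here we (i) extend the genealogy to every $m\ge2$ and both shapes (Theorems 1 and 2), (ii) show that prescribing finite kneading sequences for any set of critical points defines a connected, acyclic set of polynomials (Theorem 3), (iii) show that emanation takes place in every degree (Theorem 4), and (iv) determine the cubic bones and ligaments, with their ends and crossings (Theorem 5).

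A symbolic treatment of the shape {−+−} by Ringland was announced in [RT], and we claim no priority for that case. Cubic bones, where a critical point is periodic, were shown to be arcs in [DGMT] and [MiT], using Heckman's theorem [He] that they contain no loops. Levin, Shen and van Strien [LSvS] proved that along curves with one free critical point all critical relations unfold in the same direction. Level sets of entropy are connected in every degree [BvS], [K], by proofs that use rigidity theorems. When no critical point is free, Theorem 3 is a case of Thurston's theorem [DH], whose real form is treated in [BMS] and [vS]. We know of no earlier form of Theorem 3 with free critical points in general degree. Its proof uses neither density of hyperbolicity nor rigidity for infinite critical orbits. By contrast, the analogous complex deformation spaces of rational maps can be disconnected [HK].

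Section II states the symbolic theorems and section III proves them. Sections IV and V do the same for polynomials.

# II. Statement of the symbolic results

## II.1 Preliminary definitions

Fix a shape and order the letters by $I_0<C_1<I_1<\dots<C_m<I_m$. A *block* is a finite, possibly empty, string of lap letters. Its parity $\rho$ is $+1$ or $-1$ according as it contains an even or odd number of decreasing laps. A *word* is a block followed by one turning letter. We write $|W|$ for length and $[B]^r$ for $r$ copies of $B$.

Itineraries are compared at their first discrepancy, the order being reversed after an odd common block. The itinerary is then a weakly increasing function of the point, and a word is the itinerary of at most one point.

Write $U\prec_a V$ for $U<V$ if $c_a$ is a maximum, and for $U>V$ if $c_a$ is a minimum. The same notation applies to real numbers. Two indices are *adjacent* if they differ by 1, and their orders are then opposite.

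Let $\mathcal J_a=\{I_{a-1},I_a\}$. An *$a$-tail* of $W$ is a word $U$ such that $XU$ is a suffix of $W$ for some $X\in\mathcal J_a$. For $X\in\mathcal J_a$, the definitions give

$$U'\prec_a U\iff XU\text{ lies strictly between }XU'\text{ and }C_a. \tag{1}$$

A family of words $(K_a)_{a\in S}$, with $S\subset\{1,\dots,m\}$, is *admissible* if, for all $a,b\in S$,

- every $a$-tail of $K_b$ is $\prec_a K_a$, and
- $K_b\prec_a K_a$ when $a$ and $b$ are adjacent.

Finite kneading sequences of a map satisfy these conditions by monotonicity on the laps. Theorem 3 gives the converse. So the set $\mathcal V_j$ of words admissible for $S=\{j\}$ is the set of all finite kneading sequences of $c_j$.

Now fix $i\ne j$. Let $\mathcal T_i(W)$ consist of the $i$-tails of $W$, together with $W$ itself if $i$ and $j$ are adjacent. We call $i$ a *pivot* of $W\in\mathcal V_j$ if $\mathcal T_i(W)$ is nonempty. Its $\prec_i$-greatest element is then the *extreme tail* $\mathcal E_i(W)$. Every index adjacent to $j$ is a pivot.

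For a block $D$, let $X_D$ be the letter of $\mathcal J_i$ with $\rho(DX_D)=+1$. Words beginning with $DX_D$ are $\prec_i DC_i$, while those beginning with $D$ and the other letter of $\mathcal J_i$ are $\succ_i DC_i$. Since $DX_D$ is even, it follows that

$$E_0\succ_i E_1\succ_i E_2\succ_i\cdots,\qquad\text{where } E_t=[DX_D]^tDC_i. \tag{2}$$

## II.2 Hierarchical generation of all words in $\mathcal V_j$

**Definitions:** A *$(j,i)$-seed* is a pair of words $(P,Q)$, read as $(K_j,K_i)$, of one of the following kinds. The names are adapted from [RT].

- An *α-seed* is a pair $(Q,Q)$, with $i$ and $j$ adjacent, such that all $i$-tails of $Q$ are $\prec_i Q$ and all $j$-tails are $\prec_j Q$.
- A *ψ-seed* is an admissible pair $(AC_i,BC_i)$.
- A *β-seed* is an admissible pair $(AC_i,BC_k)$ with $k\ne i$. If $k=j$, it is also called a *χ-seed*.

An α-seed describes a map in which $c_i$ and $c_j$ have merged. The lap between them cannot occur in $Q$, because $\prec_i$ and $\prec_j$ are opposite.

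**Theorem 1:** The following words belong to $\mathcal V_j$ and have $i$ as a pivot. Here $r\ge1$, $X\in\mathcal J_i$ and $Y\in\mathcal J_j$ are arbitrary.

α. For an α-seed with $Q=BC_k$: the word $Q$ and, if $k=i$, the words $[BX_B]^rBC_i$.

β. For a β-seed $(AC_i,BC_k)$: the words $AXBC_k$.

ψ. For a ψ-seed $(AC_i,BC_i)$: the words $AX[BX_B]^{r-1}BC_i$.

χ. For a χ-seed $(AC_i,BC_j)$, in addition to its β-words: the words
$$AZ[DX_D]^{r-1}DC_i,\qquad D=BYA,$$
where $Z$ is the letter of $\mathcal J_i$ for which words beginning with $AZ$ are $\succ_j AC_i$.

These words are said to *emanate* from the seed.

**Theorem 2:** Let $W\in\mathcal V_j$.

a. For each pivot $i$, the word $W$ emanates from exactly one $(j,i)$-seed, and in exactly one way.

b. If $|W|\ge3$, there is a pivot for which both members of the seed are shorter than $W$. The only exceptions occur for $m=3$, $j=2$. They are the words whose lap letters lie in $\{I_0,I_3\}$ and whose proper suffixes are all $\prec_1W$.

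**Remarks:** The exceptions are the unimodal kneading sequences, belonging to maps in which three turning points have merged. Choosing the least pivot allowed by (b) gives every other word of length at least 3 a single pair of shorter parents.

For the bimodal shape {+−+}, every word satisfies $I_0U<U<I_2U$. So a greatest suffix cannot follow $I_2$, and a least suffix cannot follow $I_0$. Hence $\mathcal V_1$ and $\mathcal V_2$ are the maximal and minimal words of [RT], and we recover their Theorems 1 and 2.

# III. Proof of Theorems 1 and 2

## III.1 The Cutting Lemma

The following lemma takes the place of the decide-or-depute lemma of [RT].

To *mark* an occurrence of a lap letter $X$ in a word $W$ is to attach to it a letter $C_a$ with $X\in\mathcal J_a$. For a suffix $u$ of $W$, obtain $\pi(u)$ by replacing the first marked letter of $u$ by its mark and deleting what follows. If $u$ has no marked letter, put $\pi(u)=u$.

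**Lemma A:** Suppose that, whenever $XU$ and $XU'$ are suffixes of $W$ with the first $X$ marked $C_a$ and the second not marked $C_a$, we have
$$U'\prec_aU\quad\text{or}\quad\pi(U')\prec_a\pi(U).$$
Then $u<u'$ implies $\pi(u)\le\pi(u')$ for all suffixes $u,u'$ of $W$.

**Proof:** Use induction on $|u|+|u'|$. Suppose the first letters differ. Replacing lap letters by neighbouring turning letters cannot reverse their order. If it makes them equal, then $\pi(u)=\pi(u')$.

Otherwise the suffixes are $XU$ and $XU'$. If neither $X$ is marked, apply the induction hypothesis. If both have the same mark, the images are equal. In the remaining case, say the first is marked $C_a$ and the second is not marked $C_a$. By the induction hypothesis, either assumption gives $U'\prec_aU$. By (1), $XU$ lies between $XU'$ and $C_a$. Since $\pi(XU)=C_a$, and $\pi(XU')$ is on the same side of $C_a$ as $X$, the order is preserved. ∎

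## III.2 Proof of Theorem 1

We also identify the extreme tail.

**Lemma B:** If $W$ emanates from $(P,Q)$, then $W\in\mathcal V_j$. Moreover $\mathcal E_i(W)=E$, where $E=Q$ in cases α, β and ψ, and $E=DC_i$ in case χ.

**Proof:** For the α-word $W=Q$ this is the definition of the seed.

Otherwise, mark the displayed letters $X$, $Z$, $X_B$, $X_D$ with $C_i$. In case χ, also mark the displayed $Y$ in each copy of $D$ with $C_j$. In cases α and ψ put $D=B$, so that (2) applies. Then $\pi(W)=P$ and $\pi(E)=Q$. For an $a$-tail $U$ of $W$:

- if $U$ follows a letter marked $C_i$, then $\pi(U)=Q$;
- if $U$ follows a letter marked $C_j$, then $\pi(U)=P$;
- if $U$ follows an unmarked letter, then $\pi(U)$ is an $a$-tail of $P$ or $Q$.

The seed inequalities therefore give the hypothesis of Lemma A. (The same lap can carry both marks only in case χ with $i,j$ adjacent, and then $Q\prec_jP$.) So a strict inequality between images under $\pi$ implies the same inequality between the suffixes.

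Let $U$ be a $j$-tail of $W$. We have $\pi(U)\prec_jP$, and hence $U\prec_jW$, except in two situations.

1. In case α, $U$ follows a marked letter. Then $U=E_t$ and $W=E_r$ with $t<r$. By (2), $W\prec_iU$, that is, $U\prec_jW$.
2. In case χ, $U$ follows a marked $Y$. Then $W=AZE_{r-1}$, and $U$ is $AC_i$ or $AX_DE_t$ with $t<r-1$. The choice of $Z$ gives $AC_i\prec_jW$. If $X_D\ne Z$, then $AX_DE_t\prec_jAC_i$. If $X_D=Z$, then (1) and (2) place $AX_DE_t$ strictly between $AC_i$ and $W$.

Thus $W\in\mathcal V_j$. Finally, each $U\in\mathcal T_i(W)$ either satisfies $\pi(U)\prec_iQ$, or equals $E$, or is one of the words $E_t$. In every case $U\preceq_iE$, and $E\in\mathcal T_i(W)$. ∎

## III.3 Proof of Theorem 2

The procedure below extends the retraction algorithm of [RT]. Write $E=\mathcal E_i(W)=DC_k$.

**Case $E=W$.** Then $i$ and $j$ are adjacent, and $(W,W)$ is an α-seed from which $W$ emanates.

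**Case $E\ne W$, $k\ne i$.** Write $W=AXE$, mark this $X$ with $C_i$, and put $P=AC_i=\pi(W)$. Lemma A applies because $E$ is the extreme tail. Applying $\pi$ to the inequalities for $W$ gives

$$\begin{gathered}
\text{every } j\text{-tail of }P\text{ or }E\text{ is }\preceq_jP,\\
\text{every } i\text{-tail of }P\text{ or }E\text{ is }\preceq_iE,\\
P\preceq_iE\ \text{ if } i,j\text{ are adjacent.}
\end{gathered}\tag{3}$$

No word equals one of its own tails, and $P$ and $E$ end in different letters. So these inequalities are strict, and $W$ emanates from the β-seed $(P,E)$.

**Case $E\ne W$, $k=i$.** Write
$$W=AX_1DX_2D\cdots X_rDC_i,\qquad X_1,\dots,X_r\in\mathcal J_i,$$
with $r\ge1$ as large as possible. For $t\ge2$, the tail following $X_{t-1}$ begins with $DX_t$ and is $\prec_iE$, so $X_t=X_D$. Mark $X_1,\dots,X_r$ with $C_i$. The tails following them are $E_{r-1},\dots,E_0$.

We claim that any $i$-tail $U\succeq_iE_t$ equals $E_s$ for some $s\le t$. For $t=0$ this is the definition of $E$. If $t\ge1$ and $U\ne E_0$, then $E_t\preceq_iU\prec_iDC_i$, which forces $U=DX_DU'$. Here $U'$ is an $i$-tail with $U'\succeq_iE_{t-1}$, and the claim follows by induction.

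Consequently every $i$-tail following an unmarked letter is $\prec_iE_{r-1}$. Lemma A applies, and (3) holds with $P=AC_i$. No $i$-tail of $P$ equals $E$, since $r$ is maximal. There are three possibilities.

ψ. *All inequalities in (3) are strict.* Then $(P,E)$ is a ψ-seed, and $W$ emanates from it.

α. *The indices are adjacent and $P=E$.* Then $(E,E)$ is an α-seed. Since $W\prec_iE$, we have $X_1=X_D$, and $W=E_r$ emanates from it.

χ. *$P$ is a $j$-tail of $E$.* Then $D=BYA$ with $Y\in\mathcal J_j$. Since $P$ is also a $j$-tail of $W$, we have $P\prec_jW$, so $X_1=Z$. Now take the word $E=BYP$ and mark only this $Y$, with $C_j$. By (3), Lemma A applies. The new cut fixes $P$ and sends $E$ to $Q=BC_j$, so (3) holds with $Q$ in place of $E$. The inequalities are strict because $P$ and $Q$ end in different letters. Hence $(P,Q)$ is a χ-seed, and $W$ emanates from it.

**Uniqueness.** Apply the procedure to any word listed in Theorem 1. By Lemma B it finds the word $E$ named there. This settles the β-words and the α-word $Q$.

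For the other words it also finds the given $r$. For a ψ-seed this is because $Q$ is not an $i$-tail of $P$. In cases α and χ it is because $|A|\le|D|$. The three possibilities above are mutually exclusive, so the procedure returns the given seed and the given letters. This proves (a).

**Proof of (b).** Both members of the seed are shorter than $W$ unless $\mathcal E_i(W)=W$. Suppose this equality holds for every pivot. Then all pivots are adjacent to $j$, and every $a$-tail of $W$ is $\prec_aW$, for every $a$.

A letter $I_a$ with $0<a<m$ cannot occur in $W$, since its tail would be both $\prec_aW$ and $\prec_{a+1}W$. If $I_0$ and $I_m$ both occur, then $m-1\le j\le2$, so $m=2$ or $(m,j)=(3,2)$.

If $m=2$, or if at most one of $I_0,I_m$ occurs, consider the cyclic permutation of the suffixes of $W$ that sends $XU$ to $U$ and the last letter to $W$. The inequalities on tails make it strictly monotone, so $|W|\le2$.

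For $(m,j)=(3,2)$, the orders $\prec_1$ and $\prec_3$ coincide, and our supposition is exactly the stated exception. ∎

**Example:** Take the shape {+−+−}, $j=1$ and $W=I_3I_0I_1C_3$. For the pivot 2, the extreme tail is $C_3$, and $W$ emanates from the β-seed $(I_3I_0C_2,\,C_3)$. For the pivot 3, the extreme tail is $I_0I_1C_3$, and $W$ emanates from the χ-seed $(C_3,\,I_0C_1)$ with $Y=I_1$ and $r=1$.

# IV. Polynomial maps

Let $\mathcal P$ be the set of real polynomials of degree $m+1$ and of the given shape that map $[0,1]$ and $\{0,1\}$ into themselves and have all their critical points $c_1\le\dots\le c_m$ in $(0,1)$. Let $\mathcal P^\circ$ be the subset where the critical points are distinct.

Let $\mathbf K=(K_a)_{a\in S}$ be admissible. Let $\mathcal U$ be a finite set of words whose $a$-tails are $\prec_aK_a$ for each $a\in S$. Define
$$L(\mathbf K;\mathcal U)=\{f\in\mathcal P^\circ:\ K_a(f)=K_a\text{ for }a\in S,\text{ and each word of }\mathcal U\text{ is an itinerary of }f\}.$$
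We omit $\mathcal U$ when it is empty, and write $L_j(W)$ when only $K_j=W$ is prescribed.

For an α-seed, $L(Q,Q)$ denotes the set of $f\in\mathcal P$ whose only coincidence of critical points is $c_i=c_j$ and for which $v_i$ has itinerary $Q$. In this case $S=\{i,j\}$, and $C_i$, $C_j$ are read as one letter.

Indices outside $S$ are called *free*. A map in one of these loci is *outermost* if each free critical value is 1 at a maximum and 0 at a minimum.

**Theorem 3:** Each locus $L(\mathbf K;\mathcal U)$, and the locus of each α-seed, is nonempty, is path connected, and has the integral cohomology of a point. It contains exactly one outermost map. In particular, it is a single map if no index is free.

**Theorem 4:** If $W$ emanates from the $(j,i)$-seed $(P,Q)$, then $L(P,Q)$ is contained in the closure of $L_j(W)$.

**Theorem 5:** Let $m=2$, with either shape, let $\{i,j\}=\{1,2\}$, and let $W\in\mathcal V_j$.

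a. The closure of $L_j(W)$ is a simple arc, running from the polynomial of the seed of $W$ to the outermost map. The first of these is its only point outside $L_j(W)$.

b. A finite itinerary present at one point of $L_j(W)$ is present at all later points. Hence topological entropy is nondecreasing along $L_j(W)$.

c. $L_j(W)$ meets $L_i(Q)$ in one point if $(W,Q)$ is admissible, and otherwise not at all. These crossings occur along $L_j(W)$ in the $\prec_i$-increasing order of $Q$.

**Remarks:** When $W$ ends in $C_j$, Theorem 5a recovers the absence of bone-loops [He]. When $W$ ends in $C_i$, it describes the ligaments. Theorem 5 establishes the arcs, ends and crossings of the picture conjectured in [RT]. We do not treat the cyclic order of the arcs around a seed, nor do we claim that the loci of Theorem 3 are contractible in all dimensions.

# V. Proof of Theorems 3, 4 and 5

## V.1 Quoted results

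**Critical values** ([MiT, §3 and Appendix A, by Douady and Sentenac]; [BMS, §3]). The shape fixes $v_0=f(0)$ and $v_{m+1}=f(1)$. Suppose $v\in[0,1]^m$ satisfies $\rho(I_a)(v_{a+1}-v_a)\ge0$ for $0\le a\le m$, strictly for $a=0$ and $a=m$. Then exactly one $f_v\in\mathcal P$ has the critical values $v$, and it depends continuously on $v$.

**Teichmüller's theorem** (see [Hu]). Take two increasing configurations $x,x'$ of equally many points in $(0,1)$, and regard $0,1,\infty$ as marked too. Consider the homeomorphisms of the sphere that commute with conjugation, increase on $\mathbb R$, and match the marked points. They lie in one isotopy class relative to these points. This class has a unique element $\varphi=\varphi_{x,x'}$ of least dilatation $\kappa$. By uniqueness, $\varphi$ commutes with conjugation, increases on $\mathbb R$, varies continuously with $(x,x')$, and has inverse $\varphi_{x',x}$.

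If $x\ne x'$, there are rational quadratic differentials $q$ and $q'$ on the source and target, of area 1, whose poles are simple and marked. The Beltrami coefficient of $\varphi$ is a positive constant times $|q|/q$. In the metrics $|q|^{1/2}$ and $|q'|^{1/2}$, the map $\varphi$ multiplies horizontal lengths by $\kappa^{1/2}$ and vertical lengths by $\kappa^{-1/2}$. By symmetry $q$ is real on $\mathbb R$, so real segments are horizontal where $q>0$ and vertical where $q<0$.

**The fixed point transfer** [Do]. Let $\Gamma$ be a compact polyhedron and $\Sigma\subset\mathbb R^N$ an open set. Let $T_b:\Sigma\to\mathbb R^N$, $b\in\Gamma$, be a continuous family such that $F=\{(b,x):T_b(x)=x\}$ is compact. Let $p:F\to\Gamma$ be the projection. There is a homomorphism $\mathrm{tr}:\check H^*(F)\to H^*(\Gamma)$, compatible with restriction to subpolyhedra of $\Gamma$, such that $\mathrm{tr}\circ p^*$ is multiplication by the fixed point index of $T_b$.

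## V.2 Proof of Theorem 3

Let $L$ be the locus. For each $f\in L$ we construct a pull-back map whose only fixed point is $f$, and we then deform these maps into one another.

### V.2.1 The pull-back map

Let $\mathcal M$ consist of the turning letters and all suffixes of the prescribed words, including those of $\mathcal U$. For an α-seed, $C_i$ and $C_j$ count as one element. Let $\Sigma$ be the open simplex of strictly increasing maps $x:\mathcal M\to(0,1)$. The points $x_u$ cut $[0,1]$ into *gaps*, labelled by their ends. Let $\delta(x)$ be the least length of a gap.

Given $x$ and values $v_a\in[0,1]$ for the free indices, put $v_a=x_{K_a}$ for $a\in S$. Assign the *targets* $z_{XU}=x_U$ and $z_{C_a}=v_a$, and give the endpoints $0,1$ the targets $v_0,v_{m+1}$. For a gap $G$ with ends $u<u'$ in the lap $X$, set
$$\lambda_G=\rho(X)(z_{u'}-z_u).$$
If neither end is a free turning letter, the symbolic inequalities give $\lambda_G>0$, and hence $\lambda_G\ge\delta(x)$.

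Suppose all $\lambda_G$ are positive. Then $f_v$ exists. Define $T(x,v)\in\Sigma$ by placing $C_a$ at $c_a(f_v)$, and $XU$ at the $f_v$-preimage of $x_U$ in the lap $X$. The map $T$ is continuous. The solutions of $T(x,v)=x$ correspond exactly to the maps $f=f_v\in L$. Here $x=x(f)$ lists the points with itineraries in $\mathcal M$, and depends continuously on $f$.

A *section* is a continuous choice $s(x)$ of the free values, for $x\in\Sigma$. For $\gamma>0$, call it *$\gamma$-tame* if
$$\lambda_G\ge\gamma\,\delta(x)^{3/2}\qquad\text{for all }x\text{ and }G.$$
We then write $T_s(x)=T(x,s(x))$. Since $\lambda_G$ is affine in $v$, convex combinations of $\gamma$-tame sections are $\gamma$-tame. The constant section $s_{\rm out}$ of outermost values is 1-tame.

The next lemma uses the quadratic gain at a critical point, as does [vS] in the case without free critical values.

**Lemma C:** The fixed points of $T_s$, over all $\gamma$-tame sections $s$, lie in one compact subset of $\Sigma$. Each such $T_s$ has fixed point index 1.

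**Proof:** Fix $x^*\in\Sigma$. We bound $\delta=\delta(x)$ below for all solutions of
$$x=(1-t)T_s(x)+tx^*,\qquad0\le t\le1.$$
Homotopy invariance of the index then gives the result.

For $t\ge1/2$ we have $\delta\ge\delta(x^*)/2$. For $t\le1/2$, each gap of $T_s(x)$ is at most twice as long as the corresponding gap $G$ of $x$. Let $\Lambda\ge1$ bound $|f'|$ and $|f''|$ on $[0,1]$ for all $f\in\mathcal P$. Then
$$\lambda_G\le2\Lambda|G|,\qquad\text{and}\qquad\lambda_G\le4\Lambda|G|^2\ \text{ if an end of }G\text{ is a turning letter.}$$

Start from a gap of length $\delta$. If neither end is a turning letter, choose an end $XU$. The interval between the two targets is a union of gaps, so it contains a gap with end $U$ and length at most $2\Lambda\delta$. Continue in this way, following the chosen end. If $n$ bounds the lengths of the words in $\mathcal M$, then within $n$ steps we reach a gap $G$ that has a turning letter as an end, with $|G|\le(2\Lambda)^n\delta$. Therefore
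$$\gamma\delta^{3/2}\le\lambda_G\le4\Lambda(2\Lambda)^{2n}\delta^2,$$
which bounds $\delta$ below. ∎

### V.2.2 Extremal sections

For $f\in L$, define a section by
$$s_f(x)_a=\varphi_{x(f),x}\big(v_a(f)\big),\qquad a\text{ free}.$$
The next proof is Thurston's uniqueness argument [DH], with the free critical values carried along by $\varphi$.

**Lemma D:** If $f,g\in L$ and the free critical values of $g$ are $s_f(x(g))$, then $g=f$.

**Proof:** Let $\varphi=\varphi_{x(f),x(g)}$. It carries every critical value of $f$ to the corresponding one of $g$. Let $\tilde\varphi$ be the quasiconformal map fixing $0,1,\infty$ with the Beltrami coefficient of $\varphi\circ f$. It commutes with conjugation and has the same dilatation as $\varphi$.

The map $\varphi\circ f\circ\tilde\varphi^{-1}$ is a member of $\mathcal P$ with the critical values of $g$, so it equals $g$. It follows that $\tilde\varphi$ carries $x(f)$ to $x(g)$. By uniqueness of the extremal map, $\tilde\varphi=\varphi$.

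Suppose $x(f)\ne x(g)$. Equality of the Beltrami coefficients makes the rational function $f^*q/q$ positive almost everywhere, hence constant. But $q$ is of order $z^{-\nu}$ at infinity with $\nu\ge3$, whereas $f^*q$ is of order $z^{-\nu'}$ with $\nu'=(m+1)(\nu-2)+2>\nu$. This is a contradiction. So $\varphi$ is the identity and $g=f$. ∎

**Lemma E:** For each compact $\Pi\subset L$, there is a $\gamma>0$ such that $s_f$ is $\gamma$-tame for all $f\in\Pi$.

**Proof:** Put $\varphi=\varphi_{x(f),x}$ and $\delta=\delta(x)$. Each $\lambda_G$ equals $|\varphi(J)|$, where $J$ is the $f$-image of the corresponding gap of $x(f)$. The lengths $|J|$ have a positive lower bound on $\Pi$. We may therefore assume $x\ne x(f)$. The positive constants below are independent of $f\in\Pi$ and of $x$.

*The source.* A rational quadratic differential has four more poles than zeros. So $q$ has a simple pole in $(0,1)$, across which it changes sign. The real differentials of area 1 with at most simple poles at the marked points of some $f\in\Pi$ form a compact family. Hence
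$$\int_J|q|^{1/2}\ge\gamma_1,\qquad\int_{[0,1]\cap\{q>0\}}|q|^{1/2}\ge\gamma_1. \tag{4}$$

*The target.* For $z\in[0,1]$, let $d_1\le d_2$ be the distances to the two nearest marked points, and let $w_0$ be the nearest. The function $(w-w_0)q'(w)$ is holomorphic in the disc $|w-z|<d_2$. Since $q'$ has area 1, the mean value inequality gives
$$|q'(z)|\le\frac{2}{\pi d_1d_2}.$$
Also $d_2\ge\max(d_1,\delta/2)$. Integrating, we obtain
$$\int_{\varphi(J)}|q'|^{1/2}\le\gamma_2\Big(\frac{|\varphi(J)|}{\delta}\Big)^{1/2},\qquad\int_0^1|q'|^{1/2}\le\gamma_2\Big(1+\log\frac1\delta\Big). \tag{5}$$

By (4), the first integral in (5) is at least $\gamma_1\kappa^{-1/2}$, and the second is at least $\gamma_1\kappa^{1/2}$. Multiplying these bounds eliminates $\kappa$ and gives
$$|\varphi(J)|\ge\Big(\frac{\gamma_1}{\gamma_2}\Big)^4\frac{\delta}{(1+\log(1/\delta))^2}\ge\gamma\,\delta^{3/2}.\qquad∎$$

### V.2.3 Conclusion of the proof

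By Lemma C, $T_{s_{\rm out}}$ has a fixed point, so $L$ contains an outermost map $f$. For this map $s_f=s_{\rm out}$, so it is unique by Lemma D.

The set $L$ is semialgebraic. By the triangulation theorem [BCR], it deformation retracts onto a compact polyhedron $\Pi\subset L$. Let $\Gamma$ be the cone on $\Pi$. To its point $(f,t)$ assign the section $(1-t)s_f+ts_{\rm out}$.

By Lemma E these sections are tame with a common constant. By Lemma C, the total fixed set $F\subset\Gamma\times\Sigma$ is compact and the index is 1. Each point of $F$ determines a polynomial in $L$, which gives a continuous map $R:F\to L$. Over the base $\Pi$ of the cone, Lemma D shows that $R=p$.

Let $\xi\in H^k(L)$. Compatibility of the transfer with restriction gives
$$\mathrm{tr}(R^*\xi)\big|_\Pi=\mathrm{tr}\big(p^*(\xi|_\Pi)\big)=\xi|_\Pi.$$
Thus every cohomology class of $\Pi$ extends over the contractible cone $\Gamma$. So $\Pi$ has the cohomology of a point and, being a polyhedron, is path connected. The same holds for $L$. ∎

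## V.3 Proof of Theorem 4

For $f\in\mathcal P$ and a lap $X$, let $b_X(z)$ be the point of the closed lap at which $f$ is nearest to $z$. Define
$$y_{C_a}=c_a,\qquad y_{XU}=b_X(y_U).$$
These points depend continuously on $f$. By induction on length, $u<u'$ implies $y_u\le y_{u'}$.

Let $E=\mathcal E_i(W)$, as given by Lemma B. We shall use the implications
$$v_i=y_E\ \Rightarrow\ y_W=y_P,\qquad\qquad v_j=y_P\ \Rightarrow\ y_E=y_Q. \tag{6}$$
For the first, $v_i=y_E$ gives $y_{XE}=c_i$ for both $X\in\mathcal J_i$. So a final $XE$ may be replaced by $C_i$ without changing $y$, and repeated replacements turn $W$ into $P$. The second is trivial except in case χ. There $E=BYP$, and $v_j=y_P$ gives $y_{YP}=c_j$.

**A perturbed fixed point problem.** Fix $g\in L(P,Q)$, and take $\mathcal M$, $\Sigma$ and $s_g$ for this locus. For $(x,\eta_1,\eta_2)$ near $(x(g),0,0)$, let $f=f_v$, where the free values are $s_g(x)$ and
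$$v_j=x_P+\eta_1,\qquad v_i=x_Q+\eta_2.$$
For an α-seed, replace $v_i$ by $v_j$ whenever this formula gives $v_i\prec_iv_j$.

Put $\tilde T_{C_a}=c_a(f)$ and $\tilde T_{XU}=b_X(x_U)$. For an α-seed, read the merged letter here as $C_j$ if $Q$ ends in $C_j$, and as $C_i$ otherwise. Define
$$\Phi_\varepsilon(x,\eta_1,\eta_2)=\big(\tilde T,\ y_W-y_P,\ y_E-y_Q+\varepsilon\big).$$
Whenever $\tilde T=x$, we have $x_u=y_u$ for all $u\in\mathcal M$.

Deform $\Phi_0$ by scaling first its second component, and then its third, down to zero. At a fixed point during the first stage, $v_i=y_E$. (In case α no replacement occurs, because $y_W\preceq_iy_E$ and $E=P=Q$.) Then (6) gives $\eta_1=0$, and next $\eta_2=0$. At a fixed point during the second stage, $\eta_1=0$, and (6) again gives $\eta_2=0$. In both stages Lemma D then gives $x=x(g)$.

So $(x(g),0,0)$ is the only fixed point throughout the deformation. Its index is that of $T_{s_g}$, which is 1. Hence for small $\varepsilon\succ_i0$, the map $\Phi_\varepsilon$ has a fixed point whose polynomial $f$ is as close to $g$ as we wish. It satisfies
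$$v_j=y_W,\qquad y_E\prec_iv_i. \tag{7}$$

**This polynomial lies in $L_j(W)$.** Its critical points are distinct. This follows from closeness to $g$ and, in case α, from $v_j=y_W\preceq_iy_E\prec_iv_i$. It remains to show that $y_{XU}$ is not an end of the lap $X$, for any suffix $XU$ of $W$.

Mark $W$ as in Lemma B. For $g$, the replacements used in (6) give $y_u=x(g)_{\pi(u)}$ for every suffix $u$. By continuity, the only ends that can occur for $f$ are $c_i$ and $c_j$. Moreover $c_j$ can occur only at a marked letter in case α or χ, where $W$ ends in $C_i$.

If $y_{XU}=c_i$, then $U$ is an $i$-tail and $v_i\preceq_iy_U\preceq_iy_E$. This contradicts (7).

If $y_{XU}=c_j$, then $U$ is a $j$-tail and $v_j\preceq_jy_U\preceq_jy_W=v_j$, so $y_U=y_W=v_j$. In particular, the relation $f(y_{X'U'})=y_{U'}$ holds for every suffix $X'U'$ of $W$. Applying $f^{|U|-1}$ to $y_U=y_W$ gives $c_i=y_u$ for a suffix $u$ of length at least 2. We have just excluded this.

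Thus $v_j=y_W$ has itinerary $W$. ∎

## V.4 Proof of Theorem 5

**a.** Let $L=L_j(W)$. For $f,g\in L$, set
$$\Delta(f,g)=v_i(g)-\varphi_{x(f),x(g)}\big(v_i(f)\big).$$
This function is continuous. By Lemma D it is nonzero when $f\ne g$. It changes sign when $f$ and $g$ are interchanged, since the two extremal maps are increasing and mutually inverse.

So two points of $L$ cannot exchange places by a continuous motion without meeting. Hence $L$ contains no circle and no triod.

Triangulate the compact closure of $L$ so that the semialgebraic set $L$ is a union of open simplices. By the above, these are vertices and edges, with no cycle and no branching. Since $L$ is connected, it is a point or an interval, with a single limit point at each open end.

The seed of $W$ has exactly one polynomial, by Theorem 3. This polynomial lies in the closure of $L$, by Theorem 4. It is not in $L$, since it has either a double critical point or $K_j=P\ne W$. So $L$ is an interval with an open end.

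The sign of $\Delta(f,g)$ is constant on the connected set of pairs for which $f$ precedes $g$. If $f$ is outermost, then $\Delta(f,g)=v_i(g)-v_i(f)$ has the same sign for all $g\ne f$. So the outermost map is an endpoint of $L$, and the other end converges to the seed polynomial.

**b.** Suppose the word $u$ is an itinerary of some map in $L$. Then its $j$-tails are $\prec_jW$. By Theorem 3, the maps of $L$ having $u$ as an itinerary form a connected set containing the outermost map. This set is a terminal subarc.

The turning points of $f^n$ correspond to the finite itineraries of length at most $n$. So the lap number of each iterate is nondecreasing along $L$. So is the entropy, which is the exponential growth rate of these numbers [MS].

**c.** The first assertion follows from Theorem 3. Suppose $(W,Q)$ and $(W,Q')$ are admissible, with $Q\prec_iQ'$. Let $X$ be the letter of $\mathcal J_i\setminus\mathcal J_j$.

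All $j$-tails of $XQ$ are $\prec_jW$, and all its $i$-tails are $\prec_iQ'$. By Theorem 3 with $\mathcal U=\{XQ\}$, the map with data $(W,Q')$ has $XQ$ as an itinerary. The map with data $(W,Q)$ does not, since no point of the lap $X$ maps to $v_i$. By (b), the crossing for $Q'$ comes later. ∎
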